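\documentclass[a4paper, 10pt, parskip=half]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools,dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\e}{\mathrm e}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathds 1}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\we}{w_\eps}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\defs}{\coloneqq}

\title{A short construction of classical and generalized solutions to an alarm-taxis model}
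\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We revisit the Neumann problem for the alarm-taxis system
\begin{equation*}
\left\{\begin{aligned}
u_t &= d_1\Delta u + u(\lambda_1-\mu_1u-a_1v-a_2w),\\
v_t &= d_2\Delta v-\xi\nabla\cdot(v\nabla u)+v(\lambda_2-\mu_2v+b_1u-a_3w),\\
w_t &= d_3\Delta w-\chi\nabla\cdot(w\nabla(uv))+w(\lambda_3-\mu_3w+b_2u+b_3v)
\end{aligned}\right.
\end{equation*}
in bounded planar domains, for which Fuest and Lankeit constructed global classical solutions when $\xi=0$ and global generalized solutions when $\xi>0$.

We give a simpler construction. Delaying three reaction terms reduces the approximate system to a succession of scalar logistic equations. One linear energy estimate then yields both the a~priori bound for $v$ and the strong convergence of gradients. The latter previously required a convergence theorem for the heat equation with $L^1$ data.

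Like the original proof, the argument needs a bounded initial prey density. We treat unbounded $u_0\in W^{1,2}$ separately, with weaker gradient integrability at the initial time.\\
\textbf{Key words:} alarm-taxis, prey-taxis, generalized solution, classical solution, time delay\\
\textbf{Mathematics Subject Classification (MSC 2020):} 35A01, 35D99, 35K51, 35Q92, 92D40
\end{abstract}

\section{Introduction}

Many predators steer towards places where food is abundant, a behaviour whose description by prey-taxis terms goes back to Kareiva and Odell \cite{KO}. In communities of three species, the prey may turn such directed motion to its advantage: signals emitted during an attack can attract an enemy of the attacker. Haskell and Bell \cite{HB} proposed to model this by letting a superpredator climb the gradient of the encounter rate of prey and predator. If $u$, $v$ and $w$ stand for the densities of prey, predator and superpredator, one is led to
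\begin{equation}\label{system}
\begin{cases}
u_t=d_1\Delta u+r_1u & \text{in }\Omega\times(0,\infty),\\
v_t=d_2\Delta v-\xi\nabla\cdot(v\nabla u)+r_2v & \text{in }\Omega\times(0,\infty),\\
w_t=d_3\Delta w-\chi\nabla\cdot(w\nabla(uv))+r_3w & \text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0 & \text{on }\partial\Omega\times(0,\infty),\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0) & \text{in }\Omega,
\end{cases}
\end{equation}
with the growth rates
\begin{equation}\label{rates}
r_1=\lambda_1-\mu_1u-a_1v-a_2w,\quad
r_2=\lambda_2-\mu_2v+b_1u-a_3w,\quad
r_3=\lambda_3-\mu_3w+b_2u+b_3v.
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{params}
\Omega\subset\R^2\text{ is a smooth, bounded domain},\quad
d_i,\lambda_i,\mu_i,a_i,b_i,\chi>0\ \ (i=1,2,3)\quad\text{and}\quad\xi\ge0.
\end{equation}

On intervals, \eqref{system} has global classical solutions \cite{HB}. In the plane, the same is known when the interaction between $u$ and $w$ is ratio-dependent \cite{JWW}, or when the damping of $w$ is stronger than quadratic \cite{LW}. For \eqref{system} itself, the term $-a_2uw$ is a~priori only square integrable in space-time, which is just too little for the usual bootstrap arguments.

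The work closest to ours is that of Fuest and Lankeit \cite{FL}, who solved \eqref{system} classically for $\xi=0$ and in a generalized sense for $\xi>0$. In the second case they truncate the taxis terms and show by maximal Sobolev regularity that local solutions of the truncated system are global. The decisive strong convergence of truncated gradients is then taken from Fuest's theorem on the heat equation with weakly convergent $L^1$ sources \cite[Theorem~1.1]{F}, which has a substantial proof of its own. Our aim is to show that these tools can be dispensed with.

The first result is \cite[Theorem~1.1]{FL}.

\begin{thm}\label{th:classical}
Assume \eqref{rates}, \eqref{params} and $\xi=0$. Let $u_0,v_0\in W^{1,\theta}(\Omega)$ for some $\theta>2$ and $w_0\in C^0(\Ombar)$ be nonnegative. Then \eqref{system} has a nonnegative global classical solution, with components in $C^0(\Ombar\times[0,\infty))\cap C^{2,1}(\Ombar\times(0,\infty))$.
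\end{thm}

The main simplification concerns the full system. The notion of solution is that of \cite{FL}, without any change.

\begin{thm}\label{th:main}
Assume \eqref{rates} and \eqref{params}. Let $u_0\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$, $v_0\in L^2(\Omega)$ and $w_0\in L^1(\Omega)$ be nonnegative. Then \eqref{system} has a global generalized solution in the sense of Definition~\ref{def}.
\end{thm}

The statement of \cite[Theorem~1.2]{FL} does not list the condition $u_0\in L^\infty(\Omega)$, but its proof requires it. That proof rests on \cite[Lemma~4.4]{FL}, which asserts that the approximate prey densities are bounded up to $t=0$, uniformly in the approximation parameter. This is impossible if $u_0$ is unbounded. Theorem~\ref{th:main} is therefore the result established in \cite{FL}. For the remaining data we prove the following.

\begin{thm}\label{th:unbounded}
Assume \eqref{rates} and \eqref{params}. Let $u_0\in W^{1,2}(\Omega)$ and $v_0,w_0\in L^1(\Omega)$ be nonnegative. Then there are nonnegative $u,v,w\in L^2_\loc(\Ombar\times[0,\infty))$ which satisfy conditions \textup{(i)--(iii)} of Definition~\ref{def} and are such that, for all $k\in\N$,
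\begin{gather*}
\nabla v,\ \one_{\{w\le k\}}\nabla w\in L^2_\loc(\Ombar\times(0,\infty)),\qquad
\nabla v\in L^1_\loc(\Ombar\times[0,\infty)),\\
\nabla u,\ (1+u)\one_{\{v\le k\}}\nabla v,\ \one_{\{v\le k,\,w\le k\}}\nabla w\in L^2_\loc(\Ombar\times[0,\infty)).
\end{gather*}
\end{thm}

For unbounded $u_0$ we thus fall short of the literal wording of \cite[Theorem~1.2]{FL} in one respect: we do not prove that $\nabla v$ and $\one_{\{w\le k\}}\nabla w$ are square integrable up to $t=0$ (see Remark~\ref{rem:end}). The properties listed above still make every integral in Definition~\ref{def} absolutely convergent. A similar relaxation is mentioned in \cite[Remark~4.3]{FL}.

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} provides a linear energy estimate and the approximate solutions. The taxis terms in \eqref{system} only involve lower trophic levels. If the action of each predator on its prey is delayed, the three equations can therefore be solved one after the other, and no existence theory for systems is needed. Retardation is an old device, used for instance in \cite{CKN}. In Section~\ref{sec:classical} we derive Theorem~\ref{th:classical} by a bootstrap close to that of \cite{FL}.

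Section~\ref{sec:gen}, which is independent of Section~\ref{sec:classical}, contains the proof of Theorem~\ref{th:main}. The a~priori bounds and the final lower semicontinuity argument follow \cite{FL}. The new step is Lemma~\ref{lm:strong}. Instead of regarding the taxis term as a source, we keep it as a drift and apply the energy estimate to the difference between the approximation and its limit. The error terms tend to zero because they contain the \emph{fixed} function $v\in L^4$ as a factor. This gives strong convergence of the full gradients of the first two components. Section~\ref{sec:unbounded} is needed only for Theorem~\ref{th:unbounded}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\e^{t\Delta})_{t\ge0}$ for the Neumann heat semigroup. For $T>0$ we set
\[
Q_T\defs\Omega\times(0,T)\quad\text{and}\quad V_T\defs L^\infty((0,T);L^2(\Omega))\cap L^2((0,T);W^{1,2}(\Omega)).
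\]
Ladyzhenskaya's inequality $\|\psi\|_4^2\le C\|\psi\|_2(\|\nabla\psi\|_2+\|\psi\|_2)$ shows that $V_T\hookrightarrow L^4(Q_T)$.

Our main tool is a form of the classical energy inequality of \cite[Chapter~III, \S2]{LSU}. A relative of it serves as an a~priori estimate in \cite[Lemma~2.4]{FL}.

\begin{lem}\label{lm:energy}
For $d,T,M>0$ there is $C>0$ with the following property. Let $\|A\|_{L^4(Q_T)}+\|r\|_{L^2(Q_T)}\le M$, $F\in L^2(Q_T;\R^2)$, $G\in L^{4/3}(Q_T)$ and $z_0\in L^2(\Omega)$. If $z\in V_T$ is a weak solution of
\begin{equation}\label{linear}
z_t=\nabla\cdot(d\nabla z-zA-F)+rz+G,\qquad z(\cdot,0)=z_0,
\end{equation}
with zero flux through $\partial\Omega$, then
\[
\|z\|_{V_T}\le C\big(\|z_0\|_2+\|F\|_{L^2(Q_T)}+\|G\|_{L^{4/3}(Q_T)}\big).
\]
\end{lem}

\begin{proof}
As $z\in L^4(Q_T)$, the flux lies in $L^2(Q_T)$ and $rz+G$ in $L^{4/3}(Q_T)$. Hence $z_t$ belongs to $L^2((0,T);(W^{1,2}(\Omega))^\star)+L^{4/3}(Q_T)$. For such $z$, the function $t\mapsto\|z\|_2^2$ is absolutely continuous with derivative $2\langle z_t,z\rangle$ \cite[Theorem~II.1.8]{CV}. With $m\defs|A|^2/d+|r|$, Young's inequality gives
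\[
\frac12\ddt\|z\|_2^2+\frac d2\|\nabla z\|_2^2\le\io mz^2+\frac1d\|F\|_2^2+\io|Gz|,
\]
where
\[
\io mz^2\le\|m\|_2\|z\|_4^2\le\frac d4\|\nabla z\|_2^2+C(1+\|m\|_2^2)\|z\|_2^2.
\]
Since $\int_0^T\|m\|_2^2$ is bounded in terms of $M$ and $d$, Gr\"onwall's lemma yields
\[
\|z\|_{V_T}^2\le C\big(\|z_0\|_2^2+\|F\|_{L^2(Q_T)}^2+\|G\|_{L^{4/3}(Q_T)}\|z\|_{L^4(Q_T)}\big).
\]
We conclude by using $V_T\hookrightarrow L^4(Q_T)$ and Young's inequality.
\end{proof}

Now let $u_0,v_0,w_0\in L^1(\Omega)$ be nonnegative and $\eps\in(0,1)$. We define
\[
(u_{0\eps},v_{0\eps},w_{0\eps})\defs(\e^{\eps\Delta}u_0,\e^{\eps\Delta}v_0,\e^{\eps\Delta}w_0).
\]
These functions are smooth and nonnegative, and they satisfy the Neumann condition. Each converges to the original datum in any of the spaces $L^1(\Omega)$, $L^2(\Omega)$, $W^{1,2}(\Omega)$ and $C^0(\Ombar)$ that contains this datum. With the delayed functions
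\[
\hat v_\eps(\cdot,t)\defs\ve(\cdot,(t-\eps)_+)\quad\text{and}\quad\hat w_\eps(\cdot,t)\defs\we(\cdot,(t-\eps)_+),
\]
we consider
\begin{equation}\label{approx}
\left\{\begin{alignedat}{2}
u_{\eps t}&=d_1\Delta\ue+r_{1\eps}\ue, &\qquad r_{1\eps}&\defs\lambda_1-\mu_1\ue-a_1\hat v_\eps-a_2\hat w_\eps,\\
v_{\eps t}&=\nabla\cdot J_\eps+r_{2\eps}\ve, & r_{2\eps}&\defs\lambda_2-\mu_2\ve+b_1\ue-a_3\hat w_\eps,\\
w_{\eps t}&=\nabla\cdot(d_3\nabla\we-\we B_\eps)+r_{3\eps}\we, & r_{3\eps}&\defs\lambda_3-\mu_3\we+b_2\ue+b_3\ve,
\end{alignedat}\right.
\end{equation}
with homogeneous Neumann conditions and initial data $(u_{0\eps},v_{0\eps},w_{0\eps})$. Here
\[
J_\eps\defs d_2\nabla\ve-\xi\ve\nabla\ue\quad\text{and}\quad B_\eps\defs\chi\nabla(\ue\ve).
\]

\begin{lem}\label{lm:exist}
Let $\alpha\in(0,1)$. Problem \eqref{approx} has a nonnegative global solution whose components belong to $C^{2+\alpha,1+\alpha/2}(\overline{Q_T})$ for all $T>0$.
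\end{lem}

\begin{proof}
Let $d,\mu>0$ and $A,c\in C^{\alpha,\alpha/2}(\overline{Q_T})$. For smooth nonnegative initial data with vanishing normal derivative, the scalar problem
\begin{equation}\label{scalar}
z_t=d\Delta z-A\cdot\nabla z+cz-\mu z^2,\qquad\partial_\nu z=0,
\end{equation}
has exactly one nonnegative solution in $C^{2+\alpha,1+\alpha/2}(\overline{Q_T})$. Indeed, $0$ and any large constant are ordered sub- and supersolutions, so that monotone iteration and linear Schauder theory apply (see \cite[Chapter~2]{Pao} and \cite[Theorem~IV.5.3]{LSU}).

Suppose that the solution of \eqref{approx} is known on $[0,n\eps]$, as it is for $n=0$. Then $\hat v_\eps$ and $\hat w_\eps$ are known and H\"older continuous on $[0,(n+1)\eps]$. On this interval the first equation in \eqref{approx} has the form \eqref{scalar} and determines $\ue$. Once $\ue$ is known, the second equation has this form and determines $\ve$. The third then determines $\we$. By uniqueness for \eqref{scalar}, the new triple extends the old one, and the claim follows by induction.
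\end{proof}

From now on, $T>0$ is arbitrary but finite. Constants $C$ may depend on $T$ and on the data, but never on $\eps$, and ``bounded'' means bounded uniformly in $\eps\in(0,1)$.

\begin{lem}\label{lm:L2}
The functions $\ue,\ve,\we$ are bounded in $L^\infty((0,T);L^1(\Omega))\cap L^2(Q_T)$, and $r_{1\eps},r_{2\eps},r_{3\eps}$ are bounded in $L^2(Q_T)$.
\end{lem}

\begin{proof}
If $z\ge0$ satisfies $\ddt\io z\le\io z(c-\mu z)$, then $\ddt\io z+\frac\mu2\io z^2\le\frac1{2\mu}\io c^2$. We apply this successively to $z=\ue$, $\ve$ and $\we$, with $c=\lambda_1$, $\lambda_2+b_1\ue$ and $\lambda_3+b_2\ue+b_3\ve$. This proves the first claim. For the second, note that
\[
\|\hat w_\eps\|_{L^2(Q_T)}^2\le\eps\|w_{0\eps}\|_2^2+\|\we\|_{L^2(Q_T)}^2,
\]
where $\|\e^{\eps\Delta}w_0\|_2\le C\eps^{-1/2}\|w_0\|_1$. The same holds for $\hat v_\eps$.
\end{proof}

The first equation has no drift, so its solution is more regular.

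\begin{lem}\label{lm:u}
If $u_0\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$, then $\ue$ is bounded in $L^\infty(Q_T)$ and $\nabla\ue$ in $L^4(Q_T)$.
\end{lem}

\begin{proof}
By comparison, $\ue\le\max\{\|u_0\|_\infty,\lambda_1/\mu_1\}$. Multiplication of the first equation by $-\Delta\ue$ gives
\[
\ddt\|\nabla\ue\|_2^2+d_1\|\Delta\ue\|_2^2\le\frac1{d_1}\|r_{1\eps}\ue\|_2^2.
\]
By Lemma~\ref{lm:L2} and elliptic regularity, the components of $\nabla\ue$ are bounded in $V_T\hookrightarrow L^4(Q_T)$.
\end{proof}

\section{Classical solutions in the absence of prey-taxis}\label{sec:classical}

In this section the hypotheses of Theorem~\ref{th:classical} are in force. We use the following semigroup estimates, valid for $t$ in bounded subsets of $(0,\infty)$ and vector fields $\Psi$ tangent to $\partial\Omega$:
\begin{equation}\label{semigroup}
\|\nabla\e^{t\Delta}\psi\|_\theta\le C\|\nabla\psi\|_\theta,\quad
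\|\nabla\e^{t\Delta}\psi\|_\theta\le Ct^{-1+\frac1\theta}\|\psi\|_2,\quad
\|\e^{t\Delta}\nabla\cdot\Psi\|_\infty\le Ct^{-\frac12-\frac1\theta}\|\Psi\|_\theta.
\end{equation}
They follow from \cite[Lemma~1.3]{W10}, the last one after writing $\e^{t\Delta}=\e^{t\Delta/2}\e^{t\Delta/2}$.

\begin{lem}\label{lm:bounded}
The functions $\ue,\ve,\we$ are bounded in $L^\infty(Q_T)$, and $B_\eps$ is bounded in $L^\infty((0,T);L^\theta(\Omega))$.
\end{lem}

\begin{proof}
As $\xi=0$ and $\ue$ is bounded, the proof of Lemma~\ref{lm:u} applies to $\ve$ as well. Thus $\ve$ is bounded in $L^\infty(Q_T)$ and $B_\eps$ in $L^4(Q_T)$. Lemma~\ref{lm:energy}, with $A=B_\eps$, $r=r_{3\eps}$ and $F=G=0$, then bounds $\we$ in $V_T$. Hence $r_{1\eps}\ue$ and $r_{2\eps}\ve$ are bounded in $L^\infty((0,T);L^2(\Omega))$. By Duhamel's formula and the first two estimates in \eqref{semigroup}, $\nabla\ue$ and $\nabla\ve$ are bounded in $L^\infty((0,T);L^\theta(\Omega))$, and so is $B_\eps$. Since $r_{3\eps}\le C$, the third estimate gives
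\[
\|\we(t)\|_\infty\le\|w_0\|_\infty+C\int_0^t\big(1+(t-s)^{-\frac12-\frac1\theta}\big)\|\we(s)\|_\infty\,\mathrm ds.
\]
The kernel is integrable, so the singular Gr\"onwall lemma \cite[Lemma~7.1.1]{Henry} bounds $\we$.
\end{proof}

To pass to the limit we need the standard $L^p$ and Schauder estimates \cite[Chapter~IV, \S\S5 and 9]{LSU}. They concern solutions of $z_t-d\Delta z+A\cdot\nabla z=G$, $\partial_\nu z=0$, with $A$ bounded in $C^{\alpha,\alpha/2}$ and with $z$ and $G$ vanishing near $t=0$. They bound $z$ in $W^{2,1}_p$ by the $L^p$ norm of $G$ for $1<p<\infty$, and in $C^{2+\alpha,1+\alpha/2}$ by the $C^{\alpha,\alpha/2}$ norm of $G$. We localize them by cutoff functions in time.

\begin{proof}[Proof of Theorem~\ref{th:classical}]
The bounds in this paragraph hold on $\Ombar\times[\tau,T]$ for all $0<\tau<T$ and small $\eps$. By Lemma~\ref{lm:bounded}, $\ue$ and $\ve$ are bounded in $W^{2,1}_p$ for every $p<\infty$. Hence $B_\eps$ is bounded in $C^{\alpha,\alpha/2}$ and $\nabla\cdot B_\eps$ in $L^p$. In view of
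\[
w_{\eps t}-d_3\Delta\we+B_\eps\cdot\nabla\we=(r_{3\eps}-\nabla\cdot B_\eps)\we,
\]
$\we$ is also bounded in $W^{2,1}_p$. All reaction terms are now bounded in $C^{\alpha,\alpha/2}$. The Schauder estimates bound first $\ue$ and $\ve$, and then $\we$, in $C^{2+\alpha,1+\alpha/2}$.

Along a null sequence, $(\ue,\ve,\we)$ therefore converges in $C^{2,1}_\loc(\Ombar\times(0,\infty))$ to a nonnegative triple $(u,v,w)$. By equicontinuity, $(\hat v_\eps,\hat w_\eps)\to(v,w)$ locally uniformly. So the limit satisfies the equations and boundary conditions in \eqref{system}.

Finally, Duhamel's formula, Lemma~\ref{lm:bounded} and \eqref{semigroup} give $\|\we(t)-\e^{d_3t\Delta}w_{0\eps}\|_\infty\le Ct^{\frac12-\frac1\theta}$ for $t\le1$. Letting $\eps\searrow0$ and then $t\searrow0$, we see that $w(t)\to w_0$ uniformly. The same argument applies to $u$ and $v$.
\end{proof}

\section{Generalized solutions in the presence of prey-taxis}\label{sec:gen}

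\subsection{The notion of solution}

We recall \cite[Definition~4.1]{FL}, which builds on \cite{DL,W15,F}. We abbreviate
\[
J\defs d_2\nabla v-\xi v\nabla u\quad\text{and}\quad B\defs\chi\nabla(uv).
\]
For smooth functions $\Phi=\Phi(v,w)$ and $\varphi=\varphi(x,t)$, we put
\begin{equation}\label{I}
\begin{aligned}
I[\Phi,\varphi]\defs{}&-J\cdot\big((\Phi_{vv}\nabla v+\Phi_{vw}\nabla w)\varphi+\Phi_v\nabla\varphi\big)\\
&-(d_3\nabla w-wB)\cdot\big((\Phi_{vw}\nabla v+\Phi_{ww}\nabla w)\varphi+\Phi_w\nabla\varphi\big)
+(r_2v\Phi_v+r_3w\Phi_w)\varphi,
\end{aligned}
\end{equation}
where the derivatives of $\Phi$ are evaluated at $(v,w)$.

\begin{definition}\label{def}
Let $u,v,w\in L^2_\loc(\Ombar\times[0,\infty))$ be nonnegative with
\[
\nabla u,\ \nabla v,\ \one_{\{w\le k\}}\nabla w\in L^2_\loc(\Ombar\times[0,\infty))\quad\text{for all }k\in\N.
\]
We call $(u,v,w)$ a \emph{global generalized solution} of \eqref{system} if the following conditions hold.
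\begin{itemize}
\item[(i)] For all $\varphi\in C_c^\infty(\Ombar\times[0,\infty))$,
\begin{align*}
-\iio u\varphi_t-\io u_0\varphi(\cdot,0)&=\iio(-d_1\nabla u\cdot\nabla\varphi+r_1u\varphi),\\
-\iio v\varphi_t-\io v_0\varphi(\cdot,0)&=\iio(-J\cdot\nabla\varphi+r_2v\varphi).
\end{align*}
\item[(ii)] For all nonnegative $\varphi\in C_c^\infty(\Ombar\times[0,\infty))$ and all $\Phi\in C^\infty([0,\infty)^2)$ such that $D\Phi$ has compact support and $\Phi_{ww}\le0$,
\[
-\iio\Phi(v,w)\varphi_t-\io\Phi(v_0,w_0)\varphi(\cdot,0)\ge\iio I[\Phi,\varphi].
\]
\item[(iii)] For a.e.\ $t>0$, $\ \io w(\cdot,t)\le\io w_0+\int_0^t\io r_3w$.
\end{itemize}
\end{definition}

Let $I_\eps[\Phi,\varphi]$ be the expression \eqref{I} formed with $\ue,\ve,\we,J_\eps,B_\eps$ and $r_{i\eps}$. For all smooth $\Phi$ and $\varphi$, the chain rule and an integration by parts in \eqref{approx} give
\begin{equation}\label{chain}
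\ddt\io\Phi(\ve,\we)\varphi=\io\Phi(\ve,\we)\varphi_t+\io I_\eps[\Phi,\varphi].
\end{equation}

\subsection{Uniform estimates for the delayed problem}

We now assume the hypotheses of Theorem~\ref{th:main}. The bound for $\nabla\ue$ is passed up the food chain.

\begin{lem}\label{lm:vw}
The functions $\ve$ are bounded in $V_T$, and $J_\eps$, $B_\eps$ and $\nabla\ln(1+\we)$ are bounded in $L^2(Q_T)$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lm:L2} and~\ref{lm:u}, we may apply Lemma~\ref{lm:energy} to $\ve$ with $A=\xi\nabla\ue$, $r=r_{2\eps}$ and $F=G=0$. So $\ve$ is bounded in $V_T\hookrightarrow L^4(Q_T)$. Consequently $\ve\nabla\ue$ and $\ue\nabla\ve$ are bounded in $L^2(Q_T)$, and so are $J_\eps$ and $B_\eps$. For $\ell\defs\ln(1+\we)$, the third equation gives
\[
\ddt\io\ell=d_3\io|\nabla\ell|^2+\io\frac{\we}{1+\we}(r_{3\eps}-B_\eps\cdot\nabla\ell)
\ge\frac{d_3}2\io|\nabla\ell|^2-\frac1{2d_3}\io|B_\eps|^2-\io|r_{3\eps}|.
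\]
We integrate in time and use $0\le\ell\le\we$ and Lemma~\ref{lm:L2}.
\end{proof}

\subsection{Removing the delay: strong convergence of gradients}

All three components are compact for the same reason.

\begin{lem}\label{lm:limit}
There are nonnegative functions $u,v,w$ and a null sequence of values of $\eps$ along which, for all $T>0$ and $i\in\{1,2,3\}$,
\begin{align}
&(\ue,\ve,\we)\to(u,v,w)\ \text{a.e.\ and in }L^1(Q_T),\qquad r_{i\eps}\to r_i\ \text{in }L^1(Q_T),\label{conv1}\\
&(\ue,\ve)\to(u,v)\ \text{in }L^2(Q_T),\label{conv2}\\
&\nabla\ln(1+\we)\wto\nabla\ln(1+w)\ \text{in }L^2(Q_T).\label{conv3}
\end{align}
Moreover, $u,v\in V_T$, $w\in L^2(Q_T)$, $\nabla u\in L^4(Q_T)$, and condition \textup{(i)} holds.
\end{lem}

\begin{proof}
By Lemmas~\ref{lm:L2} and~\ref{lm:vw}, both $\nabla\we=(1+\we)\nabla\ln(1+\we)$ and $\we B_\eps$ are bounded in $L^1(Q_T)$. Thus all gradients, fluxes and reaction terms in \eqref{approx} are bounded in $L^1(Q_T)$. Each component is therefore bounded in $L^1((0,T);W^{1,1}(\Omega))$, with time derivative bounded in $L^1((0,T);(C^1(\Ombar))^\star)$. Such families are relatively compact in $L^1(Q_T)$ \cite[Corollary~4]{Simon}, and a diagonal argument gives the first part of \eqref{conv1}. As translations are continuous in $L^1$ and the initial data are bounded in $L^1(\Omega)$, also $(\hat v_\eps,\hat w_\eps)\to(v,w)$ in $L^1(Q_T)$. This gives the second part.

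The bounds for $\ue$ and $\ve$ in $L^4(Q_T)$ imply \eqref{conv2}. The remaining bounds yield \eqref{conv3}, the stated regularity, and the weak convergence of $\nabla\ue$, $\nabla\ve$ and $r_{i\eps}$ in $L^2(Q_T)$. Each nonlinear term in the weak formulations for $\ue$ and $\ve$ is then the product of a strongly and a weakly convergent sequence in $L^2(Q_T)$. This proves (i).
\end{proof}

From here on, $\eps\searrow0$ along this sequence. The next lemma is the step that replaces \cite[Theorem~1.1]{F}.

\begin{lem}\label{lm:strong}
We have $\ue\to u$ and $\ve\to v$ in $V_T$, as well as $J_\eps\to J$ and $B_\eps\to B$ in $L^2(Q_T)$.
\end{lem}

\begin{proof}
All Lebesgue norms in this proof are taken over $Q_T$. Let $0\le y\in L^4$ and $k>0$. As $y\le k+(y-k)_+$,
\[
\|y(r_{i\eps}-r_i)\|_{L^{4/3}}\le k\|r_{i\eps}-r_i\|_{L^{4/3}}+\|(y-k)_+\|_{L^4}\|r_{i\eps}-r_i\|_{L^2}.
\]
The differences $r_{i\eps}-r_i$ are bounded in $L^2$ and tend to zero in $L^1$, hence in $L^{4/3}$. Letting $\eps\searrow0$ and then $k\to\infty$, we obtain
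\begin{equation}\label{errG}
y(r_{i\eps}-r_i)\to0\quad\text{in }L^{4/3}.
\end{equation}

The difference $z=\ue-u$ solves \eqref{linear} with $d=d_1$, $A=F=0$, $r=r_{1\eps}$, $G=u(r_{1\eps}-r_1)$ and $z_0=u_{0\eps}-u_0$. By Lemma~\ref{lm:energy} and \eqref{errG}, $\ue\to u$ in $V_T$. We split $v$ in the same way as $y$:
\[
\|v\nabla(\ue-u)\|_{L^2}\le k\|\nabla(\ue-u)\|_{L^2}+\|(v-k)_+\|_{L^4}\|\nabla(\ue-u)\|_{L^4}.
\]
Together with Lemma~\ref{lm:u}, this gives
\begin{equation}\label{errF}
v\nabla(\ue-u)\to0\quad\text{in }L^2.
\end{equation}

The difference $z=\ve-v$ solves \eqref{linear} with $d=d_2$, $z_0=v_{0\eps}-v_0$ and
\[
A=\xi\nabla\ue,\qquad r=r_{2\eps},\qquad F=\xi v\nabla(\ue-u),\qquad G=v(r_{2\eps}-r_2).
\]
Here $A$ is bounded in $L^4$ and $r$ in $L^2$. So Lemma~\ref{lm:energy}, \eqref{errG} and \eqref{errF} show that $\ve\to v$ in $V_T$, and in particular in $L^4$. It follows that
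\[
\ve\nabla\ue-v\nabla u=(\ve-v)\nabla\ue+v\nabla(\ue-u)\to0\quad\text{in }L^2.
\]
Also $\ue\nabla\ve\to u\nabla v$ in $L^2$, because $\ue$ is uniformly bounded and converges a.e. The claims about $J_\eps$ and $B_\eps$ follow.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Multiplication by a uniformly bounded, a.e.\ convergent sequence preserves both strong and weak convergence in $L^2(Q_T)$. Recall that $\nabla\we=(1+\we)\nabla\ln(1+\we)$. Lemma~\ref{lm:strong} and \eqref{conv3} thus show that for every $\zeta\in C_c^0([0,\infty)^2)$,
\begin{alignat}{2}
\zeta(\ve,\we)\,(\nabla\ve,J_\eps,B_\eps)&\to\zeta(v,w)\,(\nabla v,J,B)&&\qquad\text{in }L^2(Q_T),\label{cut1}\\
\zeta(\ve,\we)\nabla\we&\wto\zeta(v,w)\nabla w&&\qquad\text{in }L^2(Q_T).\label{cut2}
\end{alignat}
As in \cite[Lemma~4.13]{FL}, this suffices for the last two conditions of Definition~\ref{def}.

\begin{lem}\label{lm:closure}
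If \eqref{conv1}, \eqref{conv2}, \eqref{cut1} and \eqref{cut2} hold for all $T$ and $\zeta$, then $(u,v,w)$ satisfies \textup{(ii)} and \textup{(iii)}.
\end{lem}

\begin{proof}
Let $\Phi$ and $\varphi$ be as in (ii). By \eqref{chain}, the approximate solutions satisfy (ii) with equality, and the left-hand sides converge because $\Phi$ is Lipschitz continuous. On the right, the reaction terms converge by \eqref{conv1}, since $v\Phi_v$ and $w\Phi_w$ are bounded functions of $(v,w)$.

Consider the terms of $I_\eps[\Phi,\varphi]$ in which $\nabla\we$ occurs at most once. Each has a coefficient in $C_c^0([0,\infty)^2)$, which may be written as a product of two such functions. These terms therefore converge by \eqref{cut1} and \eqref{cut2}. The only other term is $d_3|\zeta(\ve,\we)\nabla\we|^2\varphi$ with $\zeta\defs\sqrt{-\Phi_{ww}}$, and its integral is lower semicontinuous under \eqref{cut2}. This proves (ii).

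Along a subsequence, $\we(\cdot,t)\to w(\cdot,t)$ in $L^1(\Omega)$ for a.e.\ $t$. For such $t$ we let $\eps\searrow0$ in
\[
\io\we(\cdot,t)+\mu_3\int_0^t\io\we^2=\io w_{0\eps}+\int_0^t\io\we(\lambda_3+b_2\ue+b_3\ve).
\]
Fatou's lemma on the left, and \eqref{conv2} together with $\we\wto w$ in $L^2(Q_t)$ on the right, give (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lm:limit} gives (i) and the required regularity, because $\one_{\{w\le k\}}|\nabla w|\le(1+k)|\nabla\ln(1+w)|$. Lemma~\ref{lm:closure} gives (ii) and (iii).
\end{proof}

\section{Unbounded initial prey densities}\label{sec:unbounded}

We finally assume only the hypotheses of Theorem~\ref{th:unbounded}. Lemma~\ref{lm:u} is then no longer available at $t=0$, and we begin with a substitute.

\begin{lem}\label{lm:u2}
The functions $\ue$ are bounded in $L^\infty((0,T);L^p(\Omega))$ for all $p<\infty$, and in $L^\infty(\Omega\times(\tau,T))$ for all $\tau\in(0,T)$. Moreover, $u_{\eps t}$ is bounded in $L^{7/4}(Q_T)$ and $\nabla\ue$ in $L^3(Q_T)$.
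\end{lem}

\begin{proof}
Let $y_\eps\defs\e^{d_1t\Delta}u_{0\eps}$. The first two claims follow from $\ue\le\e^{\lambda_1t}y_\eps$ and $W^{1,2}(\Omega)\hookrightarrow L^p(\Omega)$. Testing the heat equation with $-\Delta y_\eps$ bounds $y_{\eps t}$ in $L^2(Q_T)$ and $\nabla y_\eps$ in $L^4(Q_T)$. The remainder $\ue-y_\eps$ vanishes initially and solves a heat equation whose source $r_{1\eps}\ue$ is bounded in $L^{7/4}(Q_T)$. By the $L^p$ theory \cite[Chapter~IV, \S9]{LSU}, the remainder is bounded in $W^{2,1}_{7/4}(Q_T)$. As $\frac47-\frac14<\frac13$, its gradient is bounded in $L^3(Q_T)$ \cite[Lemma~II.3.3]{LSU}.
\end{proof}

At positive times the arguments of Section~\ref{sec:gen} still apply.

\begin{lem}\label{lm:interior}
There are nonnegative $u,v,w\in L^2_\loc(\Ombar\times[0,\infty))$ and a null sequence along which \eqref{conv1} holds for all $T>0$. Along this sequence, \eqref{conv2}, \eqref{conv3}, the conclusions of Lemma~\ref{lm:strong}, \eqref{cut1} and \eqref{cut2} hold with $(0,T)$ replaced by $(\tau,T)$, whenever $0<\tau<T$.
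\end{lem}

\begin{proof}
By Lemmas~\ref{lm:L2} and~\ref{lm:u2}, there are $t_\eps\in(\frac\tau2,\tau)$ such that $\|\ue(t_\eps)\|_\infty+\|\nabla\ue(t_\eps)\|_2+\|\ve(t_\eps)\|_2\le C(\tau)$. Started at $t_\eps$, the proofs of Lemmas~\ref{lm:u} and~\ref{lm:vw} give the bounds of these lemmas on $(\tau,T)$. As in Lemma~\ref{lm:limit}, we find a sequence along which $(\ue,\ve,\we)$ converges a.e.\ in $\Omega\times(0,\infty)$, and along which \eqref{conv2} and \eqref{conv3} hold on each $(\tau,T)$. The $L^2(Q_T)$ bound of Lemma~\ref{lm:L2} and Vitali's theorem give convergence in $L^1(Q_T)$, and \eqref{conv1} follows as before.

After a further extraction, $(\ue,\ve)(\tau)\to(u,v)(\tau)$ in $L^2(\Omega)$ for a.e.\ $\tau>0$. With any such $\tau$ as the initial time, $u$ and $v$ are weak solutions as in Lemma~\ref{lm:limit}, and the proof of Lemma~\ref{lm:strong} applies unchanged.
\end{proof}

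It remains to exclude concentration at $t=0$. We use a truncated test function of the kind familiar from $L^1$ theory \cite{BG}.

\begin{lem}\label{lm:layer}
Let $\rho_\eps\defs1+\ue^2$ and $L_\eps\defs\ln(1+\ve)$. Then
\[
\int_0^\tau\io\big(\ve^2+\rho_\eps|\nabla L_\eps|^2\big)\to0\qquad\text{as }(\eps,\tau)\to(0,0).
\]
\end{lem}

\begin{proof}
Let $S(s)\defs\max\{-1,\min\{1,s\}\}$ and $\Theta(s)\defs\int_0^sS$. For nonnegative $\psi\in C^1(\Ombar)$,
\[
\ddt\io\Theta(\ve-\psi)=-\int_{\{|\ve-\psi|<1\}}J_\eps\cdot\nabla(\ve-\psi)+\io S(\ve-\psi)r_{2\eps}\ve.
\]
Where $\ve<\psi+1$, the function $\ve$ is bounded by $\|\psi\|_\infty+1$. Elsewhere $S(\ve-\psi)=1$ and $r_{2\eps}\ve\le-\frac{\mu_2}2\ve^2+C\rho_\eps$. Young's inequality thus gives
\[
\ddt\io\Theta(\ve-\psi)+\frac{\mu_2}2\io\ve^2\le C(\psi)\io\big(\rho_\eps+|\nabla\ue|^2+|r_{2\eps}|\big).
\]
The last integrand is bounded in $L^{3/2}(Q_1)$, and $\Theta(s)\le|s|$. Hence, for $\tau<1$,
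\[
\io\Theta(\ve(\tau)-\psi)+\frac{\mu_2}2\int_0^\tau\io\ve^2\le\|v_{0\eps}-\psi\|_1+C(\psi)\tau^{1/3}.
\]
Note that $|s|\le\Theta(s)/\delta+\delta/2$ for $\delta\in(0,1)$. We let first $(\eps,\tau)\to(0,0)$, then $\psi\to v_0$ in $L^1(\Omega)$, and finally $\delta\searrow0$. This shows that
\begin{equation}\label{trace}
\int_0^\tau\io\ve^2\to0\quad\text{and}\quad\|\ve(\tau)-v_0\|_1\to0\qquad\text{as }(\eps,\tau)\to(0,0).
\end{equation}

Next, $|\nabla\rho_\eps|\le\rho_\eps|\nabla\ue|$ and $|\rho_{\eps t}|\le\rho_\eps|u_{\eps t}|$. With $q_\eps\defs\ve/(1+\ve)\in[0,1]$ we therefore have
\begin{align*}
\ddt\io\rho_\eps L_\eps
&=\io(d_2\nabla L_\eps-\xi q_\eps\nabla\ue)\cdot(\rho_\eps\nabla L_\eps-\nabla\rho_\eps)+\io\big(\rho_\eps q_\eps r_{2\eps}+\rho_{\eps t}L_\eps\big)\\
&\ge\frac{d_2}2\io\rho_\eps|\nabla L_\eps|^2-C\io\rho_\eps\big(|\nabla\ue|^2+|r_{2\eps}|+|u_{\eps t}|L_\eps\big).
\end{align*}
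Both $\rho_\eps$ and $L_\eps$ are bounded in $L^p(Q_1)$ for all $p<\infty$. By Lemmas~\ref{lm:L2} and~\ref{lm:u2}, the last integrand is thus bounded in $L^{5/4}(Q_1)$, so that
\[
\frac{d_2}2\int_0^\tau\io\rho_\eps|\nabla L_\eps|^2\le\io(\rho_\eps L_\eps)(\tau)-\io(\rho_\eps L_\eps)(0)+C\tau^{1/5}.
\]
As $(\eps,\tau)\to(0,0)$, the bound for $u_{\eps t}$ gives $\ue(\tau)\to u_0$ in $L^1(\Omega)$, and hence in $L^4(\Omega)$ by interpolation. Moreover, $L_\eps(\tau)\to\ln(1+v_0)$ in $L^2(\Omega)$, by \eqref{trace} and $|\ln(1+a)-\ln(1+b)|^2\le|a-b|$ for $a,b\ge0$. The same limits hold at time $0$. The right-hand side therefore tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unbounded}]
Suppose that $X_\eps\to X$ in $L^p(\Omega\times(\tau,T))$ for every $\tau\in(0,T)$, and that $\|X_\eps\|_{L^p(Q_\tau)}\to0$ as $(\eps,\tau)\to(0,0)$. Then $X\in L^p(Q_T)$ and $X_\eps\to X$ in $L^p(Q_T)$. By Lemmas~\ref{lm:u2}--\ref{lm:layer}, this applies with $p=2$ to $\ue$, $\ve$, $\nabla\ue$ and $(1+\ue)\nabla L_\eps$. It applies with $p=1$ to $\nabla\ve=(1+\ve)\nabla L_\eps$. We obtain \eqref{conv2}, condition (i) and the asserted regularity of $u$ and $v$. The same argument gives \eqref{cut1}, since for each $k\in\N$,
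\begin{equation}\label{dom}
\one_{\{\ve\le k\}}\big(|\nabla\ve|+|J_\eps|+|B_\eps|\big)\le C(k)\big((1+\ue)|\nabla L_\eps|+|\nabla\ue|\big).
\end{equation}

To obtain \eqref{cut2}, let $0\le\eta\in C_c^\infty([0,\infty))$ be supported in $[0,k]$, and choose $\Phi(v,w)=-\eta(v)^2\e^{-w}$ and $\varphi\equiv1$ in \eqref{chain}. The term of $I_\eps[\Phi,1]$ that is quadratic in $\nabla\we$ equals $d_3\eta(\ve)^2\e^{-\we}|\nabla\we|^2$. Every term that is linear in $\nabla\we$ carries the factor $\eta(\ve)\e^{-\we}$. Young's inequality therefore yields
\[
I_\eps[\Phi,1]\ge\frac{d_3}2\eta(\ve)^2\e^{-\we}|\nabla\we|^2-C\one_{\{\ve\le k\}}\big(|\nabla\ve|^2+|J_\eps|^2+|B_\eps|^2\big)-C\big(|r_{2\eps}|+|r_{3\eps}|\big).
\]
The function $\Phi$ is bounded, and the right-hand side of \eqref{dom} is bounded in $L^2(Q_T)$ along our sequence. So \eqref{chain} bounds $\eta(\ve)\e^{-\we/2}\nabla\we$ in $L^2(Q_T)$. As $\eta$ is arbitrary, $\zeta(\ve,\we)\nabla\we$ is bounded in $L^2(Q_T)$ for all $\zeta\in C_c^0([0,\infty)^2)$, and Lemma~\ref{lm:interior} identifies its weak limit. This proves \eqref{cut2} and, with \eqref{conv3} on $(\tau,T)$, the asserted regularity of $w$. Lemma~\ref{lm:closure} now gives (ii) and (iii).
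\end{proof}

\begin{rem}\label{rem:end}
We do not know whether the full regularity of Definition~\ref{def} can always be achieved for unbounded $u_0\in W^{1,2}(\Omega)$ and $v_0\in L^2(\Omega)$. The following heuristic consideration, which is not used above, suggests that it cannot. In a region where $u$ is close to a large constant $K$ and $w$ is close to $1$, the function $w-1$ approximately solves a heat equation with source $-\chi K\Delta v$. Square integrability of $\nabla w$ should then be tied to that of $u\nabla v$, whereas $u_0v_0$ need not belong to $L^2(\Omega)$.
\end{rem}

\end{document}
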